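\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hy}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\Net}{\mathcal P}
\newcommand{\Ntop}{N_X^{\mathrm{top}}}
\newcommand{\PSL}{\mathrm{PSL}_2(\mathbb R)}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tphi}{\tilde\phi}

\begin{document}

\noindent{\Large\bfseries The topological Huber theorem in large genus}

\vspace{0.5cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract.}
Let $X$ be a Weil--Petersson random closed hyperbolic surface of large genus $g$. We show that the primitive closed geodesics of length less than $L$ fall into
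\[
(1+o(1))\,\frac{e^L}{2L}
\]
topological types, uniformly for $L\ge L_g$, if and only if $L_g/g\to\infty$. When $L=tg$ with $0<t\le\pi^2$, there are only $o(e^L/L)$ types. So the count of types reaches Huber's asymptotic just beyond the scale $g$, although the count of geodesics has already reached it at the scale $\log g$.

\section{Introduction}

Huber \cite{Huber} showed that a closed hyperbolic surface $X$ has about $e^L/(2L)$ primitive unoriented closed geodesics of length less than $L$. By work of Mirzakhani \cite{Mirz08,Mirz16}, only polynomially many of them have any given topological type, that is, lie in a given mapping class group orbit. Basmajian and Parlier \cite{BP} recently proved that the number $\Ntop(L)$ of types which occur satisfies
\[
\Theta_X(L):=\frac{\Ntop(L)}{e^L/(2L)}\longrightarrow\frac1{|\Isom(X)|}\qquad (L\to\infty).
\]
On a surface without symmetries, almost every long geodesic is therefore the shortest curve of its type. Their proof is a compactness argument on a fixed surface, and does not say how long the geodesic has to be.

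We answer this question for a typical surface of large genus.

\begin{theorem}\label{thm:main}
Let $X_g$ be a Weil--Petersson random closed hyperbolic surface of genus $g$, and let $g\to\infty$.
\begin{enumerate}[(i)]
\item If $L_g/g\to\infty$, then $\sup_{L\ge L_g}|\Theta_{X_g}(L)-1|\to0$ in probability.
\item For all $t,\eps>0$ there is $c>0$ such that, for large $g$, we have $\Theta_{X_g}(tg)\le1-c$ with probability at least $1-\eps$.
\item If $0<t\le\pi^2$, then $\Theta_{X_g}(tg)\to0$ in probability.
\end{enumerate}
In particular, the conclusion of (i) holds if and only if $L_g/g\to\infty$.
\end{theorem}

This is not the scale suggested by the proof for a fixed surface. That proof needs the geodesic to be well distributed throughout $X$, and by the coupon collector heuristic a geodesic should have length about $g\log g$ before it even visits every unit ball. Part (i) shows that the holes left by shorter geodesics are harmless. The obstruction behind (ii) and (iii) comes instead from Dehn twists about geodesics of bounded length. Thus (i) fails at every fixed multiple of $g$, although by (i) and a diagonal argument $\Theta_{X_g}(tg)$ is likely to be close to $1$ when $t$ is large.

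We follow \cite{BP} in comparing two geodesics of the same type through their currents. What has to be replaced is the proper discontinuity of the mapping class group action, which carries no uniformity in $g$. We first show that the places where a random geodesic is badly distributed form a sparse percolation. Together with the spectral gap, this implies that a mapping class taking one typical geodesic to another is either trivial or an approximate isometry which displaces most of the surface. In the second case $X$ contains two copies of a large graph, and we show that such surfaces have very small Weil--Petersson volume. The dichotomy is modelled on one for almost automorphisms of expander graphs, used by Kun and Thom \cite{KT}. The volume estimate counts triangulations, in the spirit of Guth--Parlier--Young \cite{GPY} and Kahn--Markovi\'c \cite{KM}.

Other thresholds for closed geodesics on random surfaces are known. Wu and Xue \cite{WX} showed that Huber's asymptotic holds beyond a multiple of $\log g$, and that geodesics stop being simple at the scale $\sqrt g$. Dozier and Sapir \cite{DS}, whose use of effective mixing in large genus we share, showed that most geodesics fill beyond $g(\log g)^2$. Types have also been counted by self-intersection number, in fixed genus by Aougab and Souto \cite{AS} and in growing genus by Cahn, Fanoni and Petri \cite{CFP}.

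\section{Counting topological types in large genus}

Let $X=\Gamma\backslash\Hy$ be a closed oriented hyperbolic surface of genus $g$, which is always assumed to be large. We write $|\cdot|$ for area or cardinality, so $|X|=4\pi(g-1)$. Let $\G_X(L)$ be the set of primitive unoriented closed geodesics of length less than $L$. Types are orbits of the full mapping class group.

We give $T^1X=\Gamma\backslash\PSL$ the Sasaki metric and the Liouville probability measure $m$, and write the geodesic flow as $v\mapsto va_t$. For a function $F$ on $T^1X$, the integral $\int_\gamma F$ is averaged over the two orientations of $\gamma$. The operator $A_R$ on $L^2(X)$ averages the lift of a function over balls of radius $R$ in $\Hy$. The subscript in $L^2_0$ indicates mean zero.

For $K\ge1$, call $X$ \emph{$K$-regular} if its systole and its first nonzero Laplace eigenvalue are at least $1/K$, and
\begin{equation}\label{eq:thin}
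|\{x\in X:\inj(x)\le r\}|\le Ke^{4r}\qquad\text{for all }r\ge0.
\end{equation}
Positive constants $c,C,\kappa$ may change from line to line. They may depend on $K$ and on other fixed parameters, but never on $g$, $X$ or $L$.

\subsection{Three ingredients}

The first ingredient is the geometry of a random surface, and comes from Mirzakhani's work \cite{Mirz13}.

\begin{lemma}\label{lem:regular}
For every $\eps>0$ there is $K$ such that, for large $g$, the surface $X_g$ is $K$-regular with probability at least $1-\eps$.
\end{lemma}

\begin{proof}
For the systole and the eigenvalue, see \cite[Theorems 4.2 and 4.8]{Mirz13}. If $\inj(x)\le r$, the shortest essential loop at $x$ is freely homotopic to a simple closed geodesic of length $a\le2r$. The point $x$ lies within a distance $d$ of it, where $\sinh(a/2)\cosh d=\sinh r$, and this neighborhood has area at most $2a\sinh d\le4\sinh r$. By the integration formula and volume bounds of \cite{Mirz13} (see also \cite[Proposition 3.1]{MP}), the expected number of simple closed geodesics of length at most $2r$ is at most $C\int_0^{2r}a^{-1}\sinh^2(a/2)\,da\le Ce^{2r}$. So $\sum_{r\in\mathbb N}e^{-4r}|\{\inj\le r\}|$ has bounded expectation, and Markov's inequality gives \eqref{eq:thin}.
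\end{proof}

From now on $X$ is $K$-regular. The decay of spherical functions gives
\begin{equation}\label{eq:gap}
\|A_R\|_{L^2_0(X)}\le Ce^{-\kappa R}.
\end{equation}
Applying this to the indicator functions of two small embedded balls gives
\begin{equation}\label{eq:lattice}
|\{k\in\Gamma:d(x,ky)\le r\}|\le Ce^r\big(g^{-1}+e^{-\kappa r}\big)\qquad(x,y\in\Hy).
\end{equation}
By \cite[Theorem 2]{WX}, we have $2|\G_X(L)|=\operatorname{Li}(e^L)+O(ge^{(1-\kappa)L})$. Hence, as $g\to\infty$,
\begin{equation}\label{eq:huber}
|\G_X(L)|=(1+o(1))\frac{e^L}{2L}\qquad\text{uniformly for }L\ge\sqrt g.
\end{equation}

\medskip
The second ingredient describes a random closed geodesic. We assume that
\[
\Lambda:=L/g
\]
is bounded away from $0$. Under the probability $\PP_L$, choose $\gamma$ uniformly in $\G_X(L)\setminus\G_X(L-\sqrt g)$, and then choose a uniform unit vector $v$ tangent to $\gamma$. By \eqref{eq:huber}, we have omitted a proportion $o(1)$ of $\G_X(L)$.

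Say that $w$ \emph{follows $v$ for time $T$} if $v$ and $w$ have lifts whose geodesics are at distance less than $1$ at time $0$ and at time $T$. For a Borel set $B\subset T^1X$, let $B^T$ be the set of vectors which follow some element of $B$ for time $T$.

\begin{lemma}\label{lem:transfer}
If $1\le T\le L-\sqrt g$, then $\PP_L(v\in B)\le C\,m(B^T)$, where $C$ depends only on $K$.
\end{lemma}

\begin{proof}
Let $D(v)$ be the set of vectors following $v$ for time $T$. The corresponding set in $T^1\Hy$ has volume at least $ce^{-T}$ and projects with bounded multiplicity. So $m(D(v))\ge ce^{-T}/g$.

Now fix $w$, and let $x,y\in\Hy$ be the positions of a lift of $w$ at times $0$ and $T$. If our random vector lies in $D(w)$, then it has a lift based in $B(x,1)$ and tangent to the axis of some $k\in\Gamma$ with $d(y,kx)\le L-T+2$. By \eqref{eq:lattice} there are at most $Ce^{L-T}/g$ such $k$, and each axis has length at most $2$ in $B(x,1)$. By \eqref{eq:huber}, the law of $v$ has density at most $Ce^{-L}$ with respect to arclength. So $\PP_L(v\in D(w))\le Ce^{-T}/g$. Apply Fubini's theorem to the set of pairs $(v,w)$ with $v\in B$ and $w\in D(v)$.
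\end{proof}

To study the geodesic of an $m$-random vector, we approximate it by a Markov chain. Fix a small $\sigma>0$ and a smooth probability density $\psi$ supported in the $\sigma$-ball about the identity in $\PSL$. Let $w_j,w_j'$ have density $\psi$, let $y_0$ have law $m$, all independently, and put
\[
y_{j+1}=y_j\,a_\tau\,w_jw_j'.
\]
This chain is stationary. If $\varrho$ denotes the right regular representation, its transition operator is $P=\varrho(a_\tau)\varrho(\psi)^2$. So $P^2$ is a product of contractions and the factor $\varrho(\psi)\varrho(a_\tau)\varrho(\psi)$. Ratner's mixing theorem \cite{Ratner}, in the uniform form of \cite[Theorem 2]{Matheus}, bounds the matrix coefficients of $a_\tau$ on $L^2_0$ by $Ce^{-\kappa\tau}$ times third order Sobolev norms. This factor therefore has norm at most $C(\sigma)e^{-\kappa\tau}$ on $L^2_0$. We fix a large $\tau=\tau(\sigma,K)$ such that
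\begin{equation}\label{eq:chain}
\|P^2\|_{L^2_0(m)}\le 1/2.
\end{equation}

Lift the chain to $T^1\Hy$, and let $v$ be the vector with the same base point as $y_0$ which points to the limit of the $y_j$ in $\partial\Hy$. Then $v=y_0W$ for a rotation $W$ depending only on the $w_j,w_j'$, so $v$ has law $m$. By the shadowing lemma, there are times $0=t_0<t_1<\cdots$ such that
\begin{equation}\label{eq:shadow}
|t_{j+1}-t_j-\tau|\le C_0\sigma,\qquad d(va_{t_j+t},\,y_ja_t)\le C_0\sigma\quad(-1\le t\le\tau+1),
\end{equation}
where $C_0$ is absolute.

\begin{lemma}\label{lem:conc}
For every $\eps>0$ there are $c,C$ with the following property. Let $\Lambda\ge C$, and let $F:T^1X\to[0,1]$ be $1$-Lipschitz and supported over a union of $n\ge1$ unit balls. Then
\[
\PP_L\Big(\Big|\int_\gamma F-L\,m(F)\Big|>un\Lambda\Big)\le Ce^{-cun\Lambda}\qquad\text{for all }u\ge\eps.
\]
\end{lemma}

\begin{proof}
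Write $I_T(v)=\int_0^TF(va_t)\,dt$, and note that $m(F)\le Cn/g$. The geodesic $\gamma$ is covered by two consecutive arcs of length $L/2$, and contains two consecutive arcs of length $(L-\sqrt g)/2$. Their initial vectors all have the same law. If $w$ follows $v$ for time $T$, then $I_T(w)=I_T(v)+O(1)$, because after a bounded time shift the two geodesics are exponentially close away from their ends. By Lemma \ref{lem:transfer}, it is enough to prove that, for $T\le L$,
\begin{equation}\label{eq:flowconc}
m\big\{|I_T-T\,m(F)|>un\Lambda/4\big\}\le Ce^{-cun\Lambda}.
\end{equation}

Let $F^+$ and $F^-$ be the supremum and infimum of $F$ over balls of radius $C_0\sigma$, and set $\Phi^\pm(y)=\int_0^{\tau\pm C_0\sigma}F^\pm(ya_t)\,dt$. By \eqref{eq:shadow}, for suitable nonrandom integers $J^\pm=T/(\tau\mp C_0\sigma)+O(1)$,
\[
\sum_{j<J^-}\Phi^-(y_j)\le I_T(v)\le\sum_{j<J^+}\Phi^+(y_j).
\]
Both sums have mean $Tm(F)+O(\sigma n\Lambda+\tau n/g)$. Choose $\sigma$ so that the error is at most $\eps n\Lambda/8$ for large $g$.

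We use Bernstein's inequality for Markov chains \cite[Theorem 1.1]{JSF}. For a stationary chain whose operator has norm at most $1/2$ on $L^2_0$, and a function $0\le\Phi\le M$, the sum of $J$ consecutive values of $\Phi$ differs from its mean by more than $z$ with probability at most $2\exp\big(-cz^2/(M(Jm(\Phi)+z))\big)$. By \eqref{eq:chain}, this applies to the even and the odd terms of each sum. Taking $M=\tau+1$ and $z=un\Lambda/16$, and using $Jm(\Phi^\pm)\le Cn\Lambda$, we get \eqref{eq:flowconc}.
\end{proof}

When $\Lambda$ is bounded we need a different statement. Given closed geodesics $\alpha_1,\dots,\alpha_n$, the \emph{pattern} of a geodesic is the finite multiset in $\{1,\dots,n\}\times[0,1]$ with one point $(i,|\cos\theta|)$ for each crossing with $\alpha_i$ at angle $\theta$. The space of patterns is the disjoint union of the symmetric powers of $\{1,\dots,n\}\times[0,1]$.

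\begin{lemma}\label{lem:poisson}
Consider a sequence of $K$-regular surfaces with $g\to\infty$ and $L/g\to t>0$, and put $\lambda=t/(2\pi^2)$. Fix $n$. Suppose that $\alpha_1,\dots,\alpha_n$ are simple closed geodesics whose lengths converge to $a_1,\dots,a_n$, with disjoint embedded collars of width tending to infinity. Let $\Pi$ be the law of the Poisson pattern whose intensity on $\{i\}\times[0,1]$ is $\lambda a_i$ times Lebesgue measure. Then, for every closed set $\Omega$ of patterns,
\[
\limsup\PP_L(\text{the pattern of $\gamma$ lies in }\Omega)\le C_K\,\Pi(\Omega),
\]
where $C_K$ depends only on $K$.
\end{lemma}

\begin{proof}
Let $T=L-\sqrt g$ and $\alpha=\bigcup\alpha_i$. We first show that the pattern of an $m$-random segment of length $T$ converges in law to $\Pi$. By Santal\'o's formula, crossings with $\alpha_i$ occur at rate $2\ell(\alpha_i)/(\pi|X|)$, with $|\cos\theta|$ uniformly distributed. This gives the stated intensity. Cut $[0,T]$ into $k$ equal intervals, with $k$ fixed.

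By \eqref{eq:lattice}, the vectors whose geodesic is within distance $1$ of $\alpha$ at both times $0$ and $r$ have measure at most $Cg^{-1}(g^{-1}+e^{-\kappa r})$. Because of the collars, the minimal time between two crossings tends to infinity. Summing over pairs of integer times, we see that the expected number of pairs of crossings in one interval is $O(k^{-2})+o(1)$.

The patterns of the $k$ intervals are asymptotically independent. To see this, use \eqref{eq:shadow}, and attach to each interval a block of consecutive segments $y_ja_{[0,\tau]}$, leaving gaps of about $\sigma T/\tau$ steps between the blocks. The geodesic of $v$ and each of these segments are $m$-distributed. So, outside probability $O_k(\sqrt\sigma)+o(1)$, no crossing has angle less than $\sqrt\sigma$, none occurs within time $C\sqrt\sigma$ of the end of a segment, and none occurs within time $C\sigma T$ of the end of an interval. In that case each interval has the same pattern as its block, up to an error $O(\sqrt\sigma)$ in the angles. The blocks are asymptotically independent by \eqref{eq:chain}, and $\sigma$ is arbitrary.

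Every limit law is thus a superposition of $k$ independent patterns. Each has $1/k$ times the intensity of $\Pi$, and contains $O(k^{-2})$ pairs on average. Letting $k\to\infty$ shows that the limit is $\Pi$.

Now let $B$ be the set of vectors whose segment of length $T$ has its pattern in $\Omega$. Outside a set of $m$-measure $o(1)$, both ends of the segment of $w$ are at distance at least $\log\log g$ from $\alpha$. If such a $w$ follows $v$, the two segments cross the same lifts of $\alpha$, and the values of $|\cos\theta|$ differ by $o(1)$. As $\Omega$ is closed, $\limsup m(B^T)\le\Pi(\Omega)$, and we apply Lemma \ref{lem:transfer}. By the same lemma, the rest of $\gamma$, which has length at most $\sqrt g$, meets $\alpha$ with probability $O(g^{-1/2})$.
\end{proof}

The third ingredient says that a random surface is far from having any symmetry. For $b>0$, a \emph{$b$-repetition} in $X$ is a pair of disjoint embedded graphs $H_1,H_2$, without isolated vertices, such that:
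\begin{itemize}
\item each has at most $g/b$ edges, which are geodesic arcs with lengths in $[1/2,1/b]$;
\item in each, the number of edges exceeds the number of vertices by at least $bg$;
\item some isomorphism $H_1\to H_2$ preserves the cyclic order at every vertex, or reverses it at every vertex;
\item $X\setminus(H_1\cup H_2)$ is connected.
\end{itemize}

\begin{lemma}\label{lem:repetition}
Fix $b$ and $K$. The probability that $X_g$ has systole at least $1/K$ and contains a $b$-repetition is at most $C^gg^{-bg}$.
\end{lemma}

\begin{proof}
Take the Delaunay triangulation of a maximal $1/(10K)$-separated set in such a surface, and perturb it into general position with respect to $H_1\cup H_2$. It has $O(g)$ triangles, whose shapes lie in a fixed compact family. Superposing it with $H_1\cup H_2$ gives a cell decomposition with $O(g)$ edges. We count these decompositions up to oriented homeomorphism. Bounded labels on the cells, recording for instance which graph an edge came from, cost a factor $C^g$.

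Since $H_1\cup H_2$ does not separate, the dual graph has a spanning tree which avoids it. The edges not crossed by this tree form a connected graph $U\supset H_1\cup H_2$ of first Betti number $2g$, whose complement is a disc. The part of the decomposition inside this disc is a planar map with $O(g)$ edges, so it has at most $C^g$ possibilities.

To count the ribbon graphs $U$, suppose that $H_1$ has first Betti number $\beta$ and has $s$ components, so that $\beta-s\ge bg$. Cut $H_1$ at $\beta$ points, interior to its edges, so that each component becomes a tree. Cut the corresponding edges of $H_2$. Then make $2g-2\beta$ more cuts, outside $H_1\cup H_2$, to turn $U$ into a plane tree. There are $C^g$ possible labelled trees, and it remains to pair up the $4g$ loose ends. Those not in $H_2$ can be paired in at most $(4g)^{2g-\beta}$ ways. The pairing in $H_2$ is then determined by the isomorphism between the two cut graphs. This isomorphism is determined by a sign and by the image of one oriented edge in each component, which gives at most $2(Cg)^s$ choices. So there are at most $C^gg^{(2-b)g}$ triangulations.

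Recording the edge lengths of the triangulation to a small fixed precision costs another factor $C^g$. Two surfaces with the same data are related, triangle by triangle, by a bi-Lipschitz map with constant close to $1$. Our set of surfaces is therefore covered by $C^gg^{(2-b)g}$ Teichm\"uller balls of radius $1/10$.

Each of these has Weil--Petersson volume at most $C^g$. Indeed, take the Bers embedding based at its center (see \cite[Chapter 6]{IT}), normalized so that the image lies between the balls of radii $2$ and $6$ for the supremum norm $\|\cdot\|$. The Teichm\"uller metric is the Kobayashi metric. By the Schwarz lemma, our ball is mapped into the unit ball $Q$, and on $Q$ the Teichm\"uller norm of a tangent vector is at most $\|\cdot\|$. The Weil--Petersson norm is at most $C\sqrt{|X|}$ times the Teichm\"uller norm. Thus $Q$ has radius at most $C\sqrt g$ for the Weil--Petersson inner product at any one of its points. Its volume is therefore at most that of a Euclidean ball of radius $C\sqrt g$ in dimension $6g-6$, which is at most $C^g$.

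The lemma follows because moduli space has volume at least $c^gg^{2g}$ \cite{ST}.
\end{proof}

\subsection{The main proof}

We prove part (i) of Theorem \ref{thm:main}. Let $b$ be the absolute constant produced in Step 5 below. By Lemmas \ref{lem:regular} and \ref{lem:repetition}, it is enough to prove the following deterministic statement.

\medskip\noindent
\emph{Along any sequence of $K$-regular surfaces $X$ without a $b$-repetition, and of lengths $L$, with $g\to\infty$ and $\Lambda\to\infty$, we have $\Theta_X(L)\to1$.}
\medskip

We will use a local form of the fact that a Liouville current determines its metric \cite{Bonahon}.

\begin{lemma}\label{lem:local}
Let $\psi_n$ be homeomorphisms of $\partial\Hy$, and let $\mu_n$ be Radon measures on the space of geodesics of $\Hy$. Suppose that $\mu_n$ and $(\psi_n)_*\mu_n$ both converge weak-$*$ to the Liouville measure. Suppose also that there are triples of points which stay uniformly apart and whose images under $\psi_n$ stay uniformly apart. Then a subsequence of $(\psi_n)$ converges uniformly to the boundary map of an isometry.
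\end{lemma}

\begin{proof}
After composing on both sides with bounded sequences of isometries, we may assume that all $\psi_n$ fix the same three points. These cut the circle into three closed arcs. If the maps $\psi_n^{-1}$ are not equicontinuous, there is an interval $I$ in the interior of one arc such that, along a subsequence, $\psi_n(I)$ shrinks to a point $\xi$. One of the other two arcs, say $J$, does not contain $\xi$. Then $\mu_n(I\times J)=(\psi_n)_*\mu_n(\psi_n(I)\times J)\to0$, which is impossible since $I\times J$ has positive Liouville measure. By symmetry the $\psi_n$ are equicontinuous too. Any limit is a homeomorphism preserving the Liouville measure, and hence cross-ratios.
\end{proof}

\noindent{\bf Step 1. Typical geodesics.}
Let $\Net$ be a maximal $1$-separated subset of $X$. Its Voronoi cells have radius at most $1$ and area at least $c$, so $|\Net|\asymp g$. Join two points of $\Net$ if they are at distance at most $2$. This makes $\Net$ a connected graph of bounded degree.

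Let $\tilde\gamma$ be the full preimage of $\gamma$ in $\Hy$, and normalize the volume on $T^1\Hy$ so that it projects to area. Fix $\eps>0$. We call $p\in\Net$, and its cell, \emph{good} for $\gamma$ if
\[
\Big|\frac{|X|}{L}\int_{\tilde\gamma}F-\int_{T^1\Hy}F\Big|\le\eps
\]
for every $1$-Lipschitz $F:T^1\Hy\to[0,1]$ supported over the ball of radius $1/\eps$ about a lift of $p$. Otherwise $p$ is \emph{bad}. We claim that
\begin{equation}\label{eq:perc}
\PP_L(\text{every point of $S$ is bad})\le\eta^{|S|}\qquad\text{for all }S\subset\Net,
\end{equation}
where $\eta\to0$ as $\Lambda\to\infty$.

By the Arzel\`a--Ascoli theorem, there is a finite list of test functions, depending only on $\eps$, such that at any bad point the translate of one of them has error more than $\eps/2$. (The list includes a function equal to $1$ over the whole ball, which controls the total mass.) If all of $S$ is bad, then the same function and the same sign of the error occur on a subset $S'$ with $|S'|\ge c|S|$. Add up the corresponding translates and project to $T^1X$. By the systole bound, the sum is bounded and Lipschitz with constants $C$, and it is supported over $C|S'|$ unit balls. Lemma \ref{lem:conc} bounds the probability of its deviation by $Ce^{-c|S|\Lambda}$. Summing over the choices of $S'$, function and sign gives \eqref{eq:perc}.

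A \emph{crossing} of $\gamma$ is a $\Gamma$-orbit of pairs of intersecting lifts of $\gamma$. Call $\gamma$ \emph{typical} if:
\begin{enumerate}[(a)]
\item every connected $S\subset\Net$ which contains a point of injectivity radius at most $|S|$ has at most $\eps|S|$ bad points;
\item at most $\eps\Lambda^2g$ crossings of $\gamma$ lie in bad cells.
\end{enumerate}
Note that (a) applies to $S=\Net$.

By \eqref{eq:thin} and the degree bound, there are at most $C^n$ sets of size $n$ as in (a). It is essential that this bound contains no factor of $g$. By \eqref{eq:perc}, (a) fails with probability at most $\sum_{n\ge1}(2C\eta^\eps)^n=o(1)$. The cell of $p$ contains at most $N_p^2$ crossings, where $N_p$ is the number of lifts of $\gamma$ within distance $1$ of a lift of $p$. Lemma \ref{lem:conc} gives $\mathbb E N_p^4\le C\Lambda^4$. By the Cauchy--Schwarz inequality, the expected number of crossings in bad cells is at most $C\sqrt\eta\,\Lambda^2g$, so (b) also fails with probability $o(1)$.

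We may therefore let $\eps\to0$ so slowly that a proportion $1-o(1)$ of $\G_X(L)$ is still typical. Seen from any point in a good cell, the counting measure on the lifts of $\gamma$, multiplied by $|X|/L$, now converges to the Liouville measure, with a fixed normalization.

By \eqref{eq:huber}, it remains to show that distinct typical geodesics have distinct types when $g$ is large. Suppose that, along a subsequence, there are typical geodesics $\gamma\ne\delta$ and mapping classes $\phi$ with $\phi(\gamma)=\delta$. We will construct a $b$-repetition.

\medskip\noindent{\bf Step 2. The map $\phi$ displaces most of $X$.}
For $x\in\Hy$, let $d_x$ be the angle metric on $\partial\Hy$ seen from $x$. For a homeomorphism $\psi$ of $\partial\Hy$, put $\|\psi\|_x=\sup_\xi d_x(\psi\xi,\xi)$. This is subadditive, is invariant under inversion, and satisfies
\begin{equation}\label{eq:norm}
\|\psi\|_y\le e^{d(x,y)}\|\psi\|_x,\qquad\|h\psi h^{-1}\|_{hx}=\|\psi\|_x\quad\text{for }h\in\Isom(\Hy).
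\end{equation}
Let $u(x)=\inf\|\tphi\|_x$, the infimum being taken over the boundary maps $\tphi$ of all lifts of $\phi$. Then $u$ descends to a continuous function on $X$.

There is an absolute $c_0\in(0,1)$ with the following property: an isometry $h$ with $\|h\|_x\le c_0$ satisfies $d_x(h\xi,\xi)\ge c_0\|h\|_x$ for at least $95\%$ of the directions $\xi$ at $x$. Indeed, to first order its displacement is a trigonometric polynomial of degree at most one. By the systole bound, we can fix $\rho_0\le c_0/2$ such that $\|k\|_x>2\rho_0$ for all $x$ and all $k\in\Gamma\setminus\{1\}$. At each $x$, at most one lift then has $\|\tphi\|_x\le\rho_0$.

Fix $R$ so large that $\|A_R\|_{L^2_0}\le1/10$, that $c_0e^{R/2}\ge8$, and that a ball of radius $R/2$ has at most $5\%$ of the area of a ball of radius $R$. Set
\[
\rho=\rho_0e^{-2R},\qquad M=\{x\in X:u(x)>\rho\}.
\]
We will show that
\begin{equation}\label{eq:M}
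|M|\ge\tfrac7{10}|X|.
\end{equation}

We first claim that
\begin{equation}\label{eq:spread}
A_R\mathbf 1_M(x)\ge\tfrac9{10}\quad\text{if $x\in M$ lies in a cell which is good for both $\gamma$ and $\delta$}.
\end{equation}
We work in $\Hy$. If $u(x)>\rho e^R$, then $u>\rho$ on all of $B(x,R)$ by \eqref{eq:norm}. Otherwise some lift has $\rho<\|\tphi\|_x\le\rho e^R$. For $y\in B(x,R)$ we then have $\|\tphi\|_y\le\rho_0$, so $u(y)=\|\tphi\|_y$. As $\tphi$ takes the lifts of $\gamma$ to those of $\delta$, Lemma \ref{lem:local} shows that it is within $o(1)$ of an isometry for $d_x$, uniformly in $x$. So $d_x(\tphi\xi,\xi)\ge c_0\rho/2$ for $95\%$ of the directions $\xi$. If $y$ lies at distance $r\in[R/2,R)$ from $x$ in such a direction, then
\[
\tan\frac{d_y(\tphi\xi,\xi)}2=e^r\tan\frac{d_x(\tphi\xi,\xi)}2\ge2\rho,
\]
and so $u(y)>\rho$. This proves \eqref{eq:spread}.

Let $M^+$ be the open $R$-neighborhood of $M$. We claim that it contains an essential loop. If not, choose a compact subsurface of $M^+$ which contains $M$. Its components carry no essential loops, so each lies in a disc bounded by one of its boundary curves. These discs are nested or disjoint. Removing the maximal ones leaves a connected subsurface $X'$ which carries $\pi_1(X)$ and on which $u\le\rho$. The preimage of $X'$ in $\Hy$ is connected. On it, the unique lift with $\|\tphi\|_x\le\rho_0$ is locally constant in $x$, hence constant. But the lift attached to $kx$ is $k\tphi k^{-1}$. So $\tphi$ commutes with $\Gamma$ and $\phi$ is trivial, contrary to $\gamma\ne\delta$.

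Let $U$ be a component of $M^+$ containing an essential loop. Put $M_U=M\cap U$, and let $S\subset\Net$ be the connected set of points whose cells meet $U$. A lift of $U$ to $\Hy$ is unbounded, so it meets a connected family of $|S|+1$ lifted cells. Two of these project to the same cell. Their centers are at distance at most $2|S|$, so $S$ contains a point of injectivity radius at most $|S|$. By (a), only $o(|S|)$ points of $S$ are bad for $\gamma$ or $\delta$.

Each $p\in S$ is within distance $R+1$ of some $x_p\in M_U$. For all but $o(|S|)$ of the points $p$, the cell of $x_p$ is good for both curves. For these, \eqref{eq:spread} gives $|M_U\cap B(x_p,R)|\ge c$. The balls have bounded overlap, so $|M_U|\ge c|S|$. Hence the bad cells cover only a proportion $o(1)$ of $M_U$. Since $A_R\mathbf 1_{M_U}=A_R\mathbf 1_M$ on $M_U$, we obtain
\[
\tfrac8{10}|M_U|\le\langle A_R\mathbf 1_{M_U},\mathbf 1_{M_U}\rangle\le\frac{|M_U|^2}{|X|}+\tfrac1{10}|M_U|.
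\]
This proves \eqref{eq:M}.

\medskip\noindent{\bf Step 3. The map $\phi$ is almost an isometry near most points.}
Fix a lift $\tphi$ and put $\omega(x)=\inf_{h\in\Isom(\Hy)}\|h^{-1}\tphi\|_x$. This also descends to $X$. We claim that $\omega=o(1)$ uniformly on a set $E\subset X$ of area $(1-o(1))|X|$.

The map $\tphi$ induces a bijection from the crossings of $\gamma$ to those of $\delta$. Fix $\theta>0$, and measure crossing angles in $(0,\pi/2]$. In a good cell the lifts of $\delta$ equidistribute, and hence so do pairs of lifts. So such a cell contains at most $(C\theta+o(1))\Lambda^2$ crossings of angle at most $\theta$. By (b), at most $(C\theta+o(1))\Lambda^2g$ crossings of $\delta$ have angle at most $\theta$ or lie in a bad cell.

Similarly, if $p$ is good for $\gamma$, the embedded ball $B(p,1/(4K))$ contains at least $c\Lambda^2$ crossings of $\gamma$ of angle at least $\pi/4$. These balls are disjoint. Therefore, for all but $(C\theta+o(1))g$ points $p$, one of these crossings is sent to a crossing of angle more than $\theta$ in a cell which is good for $\delta$. Move the second crossing point back to the first by an isometry. The endpoints of the two crossing lifts provide the triples required by Lemma \ref{lem:local}. So $\omega=o(1)$ at the first crossing point, and on the whole cell of $p$ by \eqref{eq:norm}. Since $\theta$ is arbitrary, the claim follows.

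For $x$ in the preimage of $E$, choose an isometry $h_x$ with $\|h_x^{-1}\tphi\|_x=o(1)$. We do this measurably and equivariantly, so that $h_{kx}=(\tphi k\tphi^{-1})h_xk^{-1}$ for $k\in\Gamma$. Then $f(x)=h_x(x)$ descends to a map $f:E\to X$. For $x,y$ in the preimage of $E$, we have
\begin{equation}\label{eq:agree}
\|h_x^{-1}h_y\|_x=o(1)\quad\text{whenever $d(x,y)$ or $d(f(x),f(y))$ is bounded}.
\end{equation}
In the first case, \eqref{eq:norm} shows that both $h_x^{-1}\tphi$ and $h_y^{-1}\tphi$ have norm $o(1)$ at $x$. In the second, it shows that both $\tphi h_x^{-1}$ and $\tphi h_y^{-1}$ have norm $o(1)$ at $f(x)$. Either statement gives \eqref{eq:agree}. In both cases $h_x$ and $h_y$ agree up to $o(1)$ on any ball of fixed radius about $x$, and $d(f(x),f(y))=d(x,y)+o(1)$.

\medskip\noindent{\bf Step 4. Many points move far.}
Fix $D>0$ and let $Z=\{x\in E:d_X(x,f(x))>D\}$. We show that
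\begin{equation}\label{eq:far}
|Z|\ge|X|/5\qquad\text{for large }g.
\end{equation}
Let $x$ be a lift of a point of $(M\cap E)\setminus Z$. For some $k\in\Gamma$, the isometry $h=kh_x$ satisfies $d(x,hx)\le D$ and $\|h\|_x\ge\rho/2$. Seen from $x$, such isometries form a compact set which does not contain the identity, and each has at most two fixed points in $\partial\Hy$. So there is $R'=R'(D,\rho)$ such that $d(y,hy)>D+1$ for at least half of the points $y\in B(x,R')$. We also have $d(y,hy)\le2R'+D$.

If $\inj(x)>3R'+D+1$, then by \eqref{eq:agree} each of these points $y$ projects into $Z\cup(X\setminus E)$. By \eqref{eq:thin}, the condition on $\inj(x)$ excludes only a bounded area. Integrating $A_{R'}\mathbf 1_{Z\cup(X\setminus E)}$ over $X$ gives $|Z|\ge\frac12(|M|-|Z|)-o(g)$. Now \eqref{eq:far} follows from \eqref{eq:M}.

\medskip\noindent{\bf Step 5. Building a repetition.}
We will choose absolute constants $q$, small, and then $r$, large. Take $D=5r$ in Step 4. Let $V$ be the area of the annulus $\{y\in\Hy:1\le d(x,y)\le r\}$, and put
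\[
N=\lfloor100|X|/(qV)\rfloor.
\]
Choose $N$ independent uniform points of $X$. Call a pair of them \emph{eligible} if their distance is in $[1,r]$, both lie in $E$ and have injectivity radius more than $3r$, and at least one lies in $Z$. Join each eligible pair by its shortest geodesic, independently with probability $q$. By \eqref{eq:thin} and \eqref{eq:far}, the expected number of edges lies between $(10-o(1))N$ and $50N$.

If an edge $e$ lifts to $[x,y]$, let $f(e)$ be the projection of $[f(x),f(y)]$. Discard every edge which
\begin{enumerate}[(1)]
\item lies on a cycle with at most $7$ edges, or
\item makes an angle less than $q$ with an adjacent edge, or
\item comes within distance $1$ of $e'$ or of $f(e')$, for some edge $e'$ with which it shares no endpoint.
\end{enumerate}
The expected number of cycles with $j\ge3$ edges is at most $q\,100^{j-1}N$. The expected number of pairs as in (2) is at most $q\,100^2N$.

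For (3), condition on $e'$. An edge within distance $1$ of $e'\cup f(e')$ has length at least $1$ inside the $2$-neighborhood of this set, which has area $O(r)$. By the invariance of $m$ under the flow, the edges on the other $N-2$ points have expected total length at most $100Nr|Y|/|X|$ in any region $Y$. So (3) discards $O(Nr^2/(qV))$ edges on average, with an absolute implied constant.

Since $V$ grows exponentially with $r$, we can fix $q$ and then $r$ so that at least $9N$ edges survive on average. We thus obtain an embedded graph $H_1$ with at most $N$ vertices, exactly $8N$ edges, and no cycle with fewer than $8$ edges. Let $H_2$ be the union of the arcs $f(e)$ over the edges $e$ of $H_1$.

The graph $H_2$ is an embedded copy of $H_1$. Indeed, suppose that the images of two lifted edges meet. By \eqref{eq:agree}, a single isometry carries both lifted edges to within $o(1)$ of their images. Lifted edges without a common endpoint are at distance at least $1$, by (3) and the condition on the injectivity radius. So the two edges share an endpoint, and by (2) their images meet only there. The same argument shows that all cyclic orders are preserved or all are reversed, according to whether $\phi$ preserves orientation.

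The graphs $H_1$ and $H_2$ are disjoint. By (3), we need only compare $e$ and $f(e')$ when $e$ and $e'$ share an endpoint $x$. As $e$ has an endpoint in $Z$, we have $d_X(x,f(x))\ge3r-o(1)$. But $e$ lies within distance $r$ of $x$, and $f(e')$ lies within distance $r+o(1)$ of $f(x)$.

Finally, suppose that $X\setminus(H_1\cup H_2)$ is disconnected. The frontier of each component contains a cycle, and hence at least $8$ of the $16N$ edges. So there are at most $4N$ components, and deleting fewer than $4N$ edges makes the complement connected. Delete also the corresponding edges of the other copy, and any isolated vertices. Each graph retains at least $4N$ edges on at most $N$ vertices. As $N/g$ tends to a positive absolute constant, this is a $b$-repetition for an absolute $b>0$. This contradiction proves part (i). \qed

\subsection{Lengths proportional to the genus}

We now prove parts (ii) and (iii). Fix $t,\eps>0$, put $\lambda=t/(2\pi^2)$, and choose $K$ by Lemma \ref{lem:regular} for $\eps/4$. For a fixed $A$, let $\alpha_1,\dots,\alpha_n$ be the primitive closed geodesics of $X_g$ of length at most $A$, and let $a_i$ be their lengths.

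By Mirzakhani and Petri \cite[Theorem 4.1]{MP}, these lengths converge in law to the Poisson process on $(0,A]$ with intensity
\begin{equation}\label{eq:MP}
\frac{\cosh a-1}{a}\,da.
\end{equation}
In particular, $n\le n_0(A,\eps)$ with probability at least $1-\eps/4$. By Monk and Thomas \cite{MT}, with probability tending to $1$ the $\alpha_i$ are simple and have disjoint embedded collars of width at least $\frac18\log g$. Any sequence of surfaces with these properties has a subsequence to which Lemma \ref{lem:poisson} applies, so the estimates below are uniform over such surfaces.

We will use the fact that a multitwist cannot fix a curve which crosses one of its twisting curves, since the lengths of the iterates tend to infinity.

\begin{proof}[Proof of (ii)]
Choose $A$ so that, with probability at least $1-\eps/4$, we have $C_Ke^{-\lambda\sum a_i}\le1/8$. Then choose $n_1$ so that a Poisson variable of mean $\lambda n_0A$ exceeds $n_1$ with probability at most $1/(8C_K)$. By Lemma \ref{lem:poisson}, at least half of the geodesics in $\G_X(tg-n_1A)$ cross $\bigcup\alpha_i$ at least once and at most $n_1$ times. Twist such a geodesic about one of the $\alpha_i$ that it crosses. The result is a different curve of the same type, and it lies in $\G_X(tg)$. Hence
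\[
\Ntop(tg)\le|\G_X(tg)|-\tfrac14|\G_X(tg-n_1A)|.
\]
By \eqref{eq:huber}, we get $\Theta_X(tg)\le1-\frac14e^{-n_1A}+o(1)$.
\end{proof}

\begin{proof}[Proof of (iii)]
Suppose that a closed geodesic $\gamma$ of length $\ell$ crosses a simple closed geodesic $\alpha$ of length $a$ exactly once, at angle $\theta$. Its two Dehn twists about $\alpha$ are the products $\gamma\alpha^{\pm1}$ based at the crossing. By the formula for the trace of a product \cite[\S7.38]{Beardon}, one of them has length $\ell'$ given by
\[
\cosh\frac{\ell'}2=\cosh\frac\ell2\cosh\frac a2-|\cos\theta|\sinh\frac\ell2\sinh\frac a2.
\]
So $\ell'<\ell$ if and only if $|\cos\theta|>\tanh(a/4)\coth(\ell/2)$.

Call $\alpha_i$ \emph{useful} for $\gamma$ if it is crossed exactly once, with $|\cos\theta|>1-e^{-a_i/2}$. We have $1-e^{-a/2}>\tanh(a/4)$, with a uniform gap for $a\in[1/K,A]$. So for large $g$ each useful $\alpha_i$ produces a shorter curve of the same type as $\gamma$. Different indices produce different curves, by the fact about multitwists.

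Under $\Pi$ the indices are useful independently, with probabilities
\begin{equation}\label{eq:useful}
p_i=\lambda a_i\,e^{-(\lambda+1/2)a_i}.
\end{equation}
If $t\le\pi^2$, then $\lambda\le1/2$, and the bounded function $\lambda ae^{-(\lambda+1/2)a}$ has infinite integral over $(0,\infty)$ against \eqref{eq:MP}. Given any $B$, we can therefore choose $A$ so that $\sum p_i\ge B$ with probability at least $1-\eps/4$.

The patterns with fewer than $B/2$ useful indices form a closed set, whose $\Pi$-measure is at most $4/B$ by Chebyshev's inequality. By Lemma \ref{lem:poisson}, all but a proportion $4C_K/B+o(1)$ of the geodesics in $\G_X(tg)$ have a type which occurs at least $B/2$ times in $\G_X(tg)$. Thus, with probability at least $1-\eps$,
\[
\Theta_{X_g}(tg)\le\frac{2+4C_K}{B}+o(1).
\]
Since $K$ was chosen before $B$, this proves (iii).
\end{proof}

\subsection{Final comments}

\begin{remark}
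Theorem \ref{thm:main} is unchanged if types are defined by orientation-preserving mapping classes. The proof of (i) excludes mapping classes of both kinds, and the proofs of (ii) and (iii) use only Dehn twists.
\end{remark}

\begin{remark}
We expect the constant $\pi^2$ in (iii) to be optimal, but we have not proved this. Here is the heuristic. There are about $e^a$ geodesics of length $a$. To be shortened by a twist about one of them, $\gamma$ should follow it for half a turn, which costs $e^{-a/2}$, and should otherwise avoid it, which costs $e^{-\lambda a}$. This is \eqref{eq:useful}, and the total converges exactly when $t>\pi^2$. If such twists account for almost all coincidences of type, then $\Theta_{X_g}(tg)$ should converge in law to a product over the points of the Poisson process \eqref{eq:MP}. Each factor would be the probability that no twist about the corresponding geodesic shortens $\gamma$, and the product would be positive exactly when $t>\pi^2$.
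\end{remark}

\end{document}
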